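\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hypS}{Hypothesis $(\star)$}
\newtheorem*{hypB}{Hypothesis $(B_d)$}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\DeclareMathOperator{\haut}{ht}
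\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Hausdorff dimension of an arbitrary random gluing\\ of metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Glue compact pointed measured metric spaces, called blocks, one after the other, each at a point sampled from the total measure of its predecessors. Let $\cL$ be the set of points added when the resulting space is completed. Curien and Haas, and then S\'enizergues, found the Hausdorff dimension of $\cL$ when the sizes and weights of the blocks behave like powers of their index. We determine it with no assumption on the blocks: it is almost surely the critical exponent of a deterministic energy. For rescaled copies of a $d$-dimensional space we obtain a variational formula in the scaling factors $\lambda_n$ and the weights $w_n$ alone. It holds as soon as $\lambda_n$ decays faster than every power of $1/\log(n(w_1+\dots+w_n))$, and no fixed power would suffice. As applications, we find a new phase for stretched exponential weights, we show that reordering the lengths $n^{-\alpha}$ in the model of Curien and Haas produces every dimension in $(1,1/\alpha]$, and we compute the dimension of every compact inhomogeneous continuum random tree.
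\end{abstract}

\section{Introduction}

Aldous \cite{Ald} obtained the Brownian continuum random tree by attaching segments of random lengths one at a time, each to a uniform point of the tree built so far. Curien and Haas \cite{CH} ran this procedure with deterministic lengths $\lambda_n\approx n^{-\alpha}$ and found that the leaves of the limit have Hausdorff dimension $1/\alpha$. Amini, Devroye, Griffiths and Olver \cite{ADGO} characterised the non-increasing sequences for which the limit is bounded. S\'enizergues \cite{Sen} replaced the segments by $d$-dimensional spaces, which attract later ones according to weights $w_n\approx n^{-\beta}$. He discovered that for $\beta>1$ and $\alpha d<1$ the dimension drops to
\begin{equation}\label{eq:Delta}
\Delta(\alpha,\beta,d):=d+\frac{\big(\sqrt{\beta-\alpha d}-\sqrt{\beta-1}\big)^2}{\alpha}.
\end{equation}
The two bounds leading to this value come from separate constructions, both tailored to power laws. They leave open what governs the dimension in general. We answer this question for every sequence of blocks.

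\paragraph{Definition of the model and main results}
The \emph{blocks} $(\bb_n,\bd_n,\rho_n,\nu_n)$, $n\ge1$, are compact pointed metric spaces with finite Borel measures. The mass $w_n$ of $\nu_n$ is the \emph{weight} of block $n$. We assume $w_1>0$, normalise so that $w_1=1$, and set
\[
W_n:=w_1+\dots+w_n,\qquad p_n:=\frac{w_n}{W_n},\qquad u_n:=\frac{w_n}{W_{n-1}}\quad(n\geq 2).
\]
Independently for each $n\ge2$, sample a parent $K_n<n$ and a point $X_n\in\bb_{K_n}$ with law
\[
\Pp(K_n=k,\ X_n\in\dd z)=\nu_k(\dd z)/W_{n-1},
\]
and identify $\rho_n$ with $X_n$. The first $n$ blocks form a metric space $\cT_n$. Let $\cT$ be the completion of $\cT^*:=\bigcup_n\cT_n$, and let $\cL:=\cT\setminus\cT^*$ be the set of \emph{leaves}. The dimension of $\cT^*$ is $\sup_n\dimH\bb_n$, so only $\cL$ needs to be studied. If the blocks are random, the gluing is performed conditionally on them.

A \emph{path} is a sequence $v=(n_0,z_0,\dots,n_{i-1},z_{i-1},n_i)$ with $1=n_0<\dots<n_i$ and $z_l\in\bb_{n_l}$. We write $|v|=i$ and say that $v$ ends at $n_i$. Let $\pi$ be the measure on paths given, for each choice of the indices, by
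\begin{equation}\label{eq:pi}
\prod_{l<i}\frac{\nu_{n_l}(\dd z_l)}{W_{n_{l+1}-1}}.
\end{equation}
A \emph{ray} $\omega=(n_0,z_0,n_1,z_1,\dots)$ is an infinite sequence of the same kind. With $\haut(z):=\bd_n(\rho_n,z)$ for $z\in\bb_n$, set $h_i(\omega):=\sum_{l\ge i}\haut(z_l)$. Let $\Omega$ be the set of rays with $0<h_i<\infty$ for all $i$. For two rays extending the same path of length $i$, put
\[
D_i(\omega,\omega'):=\bd_{n_i}(z_i,z_i')+h_{i+1}(\omega)+h_{i+1}(\omega').
\]
A \emph{flow} is a finite Borel measure $P$ on $\Omega$ which can be written, for every $i$, as $P=\int_{|v|=i}P_v\,\pi(\dd v)$, where $P_v$ is a finite measure carried by the rays extending $v$. Its \emph{energy} of order $s$ is
\[
\cE_s(P):=\int\pi(\dd v)\iint\frac{P_v(\dd\omega)\,P_v(\dd\omega')}{D_{|v|}(\omega,\omega')^s}.
\]
None of these objects depends on the random gluing. We use the conventions $\sup\emptyset=\dimH\emptyset=0$.

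\begin{theorem}\label{thm:general}
For every sequence of blocks, almost surely,
\[
\dimH\cL=\sup\big\{s>0:\ \cE_s(P)<\infty\text{ for some non-zero flow }P\big\}.
\]
\end{theorem}

The space $\cT$ need not be compact or bounded here. Our second theorem concerns the setting of \cite{Sen}, where
\begin{equation}\label{eq:scaled}
(\bb_n,\bd_n,\rho_n,\nu_n)=(\sB_n,\lambda_n\sD_n,\rho_n,w_n\bar\nu_n).
\end{equation}
Here $\lambda_n>0$ and $w_n\ge0$ are deterministic, and the $(\sB_n,\sD_n,\rho_n,\bar\nu_n)$ are i.i.d.\ copies of a random block $(\sB,\sD,\rho,\bar\nu)$ of mass one and dimension $d$. In this case flows can be replaced by sets of integers.

A \emph{scheme} is a sequence $(F_k,S_k,r_k)_{k\ge1}$, where the $F_k$ and $S_k$ are finite sets of indices of positive weight, the $S_k$ are non-empty, and
\[
\{1\}<F_1<S_1<F_2<S_2<\cdots,\qquad 0<r_k\le\min_{n\in S_k}\lambda_n,\qquad r_{k+1}/r_k\to0.
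\]
The first condition means that each set lies entirely before all the following ones. With $F:=\bigcup_kF_k$, define for $n\ge2$ and $k\geq1$
\begin{gather*}
\Pi_n:=\frac1{W_{n-1}}\prod_{l\in F,\ l<n}(1+u_l)\prod_{i:\ \max S_i<n}\Big(\#S_i\cdot\min_{l\in S_i}u_l\Big),\\
M_k:=\#S_k\cdot\min_{n\in S_k}\Pi_n,\qquad M_k':=\min_{n\in F_k}\frac{\Pi_n}{p_n}\qquad(\min\emptyset=\infty).
\end{gather*}
The \emph{value} of the scheme is
\begin{equation}\label{eq:value}
\liminf_{k\to\infty}\ \min\left\{\frac{\log M_k}{\log(1/r_k)},\ \frac{\log M_k'}{\log(1/r_k)},\ \frac{\log\big(M_k(r_k/r_{k+1})^d\big)}{\log(1/r_{k+1})}\right\}.
\end{equation}

\begin{theorem}\label{thm:scheme}
Let the blocks be of the form \eqref{eq:scaled} and assume Hypotheses $(\star)$ and $(B_d)$ below. Then, almost surely, $\dimH\cL$ is the supremum of the positive values of schemes.
\end{theorem}

A scheme describes the rays that visit exactly one block of each $S_k$, may use the blocks of $F$ as relays, and avoid all others. Roughly speaking, $M_k$ is the number of blocks of $S_k$ reached in this way. The first and third ratios in \eqref{eq:value} give the dimension of a Cantor set whose $k$-th stage has $M_k$ pieces of size $r_k$ and dimension $d$. The second ratio prevents a single relay from carrying too many rays. When $\sum w_n<\infty$ one may take $F=\emptyset$ and replace $M_k$ by $\#S_k\prod_{i<k}(\#S_i\min_{S_i}w)$.

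\paragraph{Hypotheses of Theorem \ref{thm:scheme}}
No monotonicity or regularity is required of the two sequences.

\begin{hypS}
For every $q>0$, we have $\lambda_n\,(\log(nW_n))^q\to0$.
\end{hypS}

\begin{hypB}
Let $N_r(\sB)$ be the least number of balls of radius $r$ that cover $\sB$.
\begin{enumerate}
\item $\E[N_r(\sB)]\le r^{-d+o(1)}$ as $r\to0$.
\item $\Pp(\bar\nu\ne\delta_\rho)>0$, and $\Pp\big(\iint\sD^{-t}\,\dd\bar\nu\,\dd\bar\nu<\infty\big)>0$ for every $t\in(0,d)$.
\item Almost surely, $\diam\sB_n\le\lambda_n^{-o(1)}$ as $n\to\infty$.
\end{enumerate}
\end{hypB}

The assumptions of the main theorem of \cite{Sen} imply both hypotheses. A segment with its length measure satisfies $(B_1)$.

\paragraph{Applications}
We first extend the phase diagram for power laws. The natural parameter is the exponent $\gamma$ of $p_n$. Weights $w_n=n^{-\beta}$ give $\gamma=\max(\beta,1)$, and weights $w_n=\exp(n^{1-\gamma})$ give the values $0<\gamma<1$.

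\begin{corollary}\label{cor:power}
Assume \eqref{eq:scaled} and $(B_d)$. Let $\lambda_n=n^{-\alpha+o(1)}$ and $p_n=n^{-\gamma+o(1)}$, with $\alpha,\gamma>0$ and $\alpha+\gamma>1$. Almost surely,
\[
\dimH\cL=\begin{cases}
\Delta(\alpha,\gamma,d)&\text{if }\gamma\ge1\text{ and }\alpha d<1,\\
1/\alpha&\text{if }\gamma\ge1\text{ and }\alpha d\ge1,\\
(2\gamma-1)_+/(\alpha+\gamma-1)&\text{if }\gamma<1.
\end{cases}
\]
\end{corollary}

The first two lines are the formulas of \cite{Sen}; no extra condition is needed when $w_n=n^{-1+o(1)}$. The third line is new, and it shows that ``every $q$'' cannot be replaced by a fixed $q$ in $(\star)$. Indeed, for $\alpha<1/2$ and $1-\alpha<\gamma<1$ the dimension exceeds $1/\alpha$, whereas no scheme has a value above $1/\alpha$. Yet the convergence in $(\star)$ holds for all $q<\alpha/(1-\gamma)$.

Next we return to the original model of \cite{CH}.

\begin{corollary}\label{cor:CH}
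Let the blocks be segments of lengths $\lambda_n$, glued according to the length measure, with $\lambda_n(\log n)^q\to0$ for every $q$. The following hold almost surely.
\begin{enumerate}
\item If $\sum\lambda_n<\infty$, then $\dimH\cL=\inf\{s:\sum\lambda_n^s<\infty\}$.
\item If $\sum\lambda_n=\infty$ and $(\lambda_n)$ is non-increasing, then
$\displaystyle\dimH\cL=1+\liminf_{n\to\infty}\frac{\log(\lambda_1+\dots+\lambda_n)}{\log(1/\lambda_n)}$.
\item For $0<\alpha<1$ and $1<s\le1/\alpha$, some deterministic reordering of $(n^{-\alpha})$ gives $\dimH\cL=s$.
\end{enumerate}
\end{corollary}

Finally, consider the inhomogeneous continuum random tree (ICRT) of \cite{AP,CP}. Its parameters $\theta_0\ge0$ and $\theta_1\ge\theta_2\ge\dots\ge0$ satisfy $\sum_{i\geq0}\theta_i^2=1$, with $\theta_0>0$ or $\sum\theta_i=\infty$. Set
\[
\phi(x):=\theta_0^2x+\sum_{i\ge1}\theta_i(1-e^{-\theta_ix}),\qquad\Gamma(x):=\int_x^\infty\frac{\dd y}{y\,\phi(y)}.
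\]
Blanc-Renaudie \cite{BR} proved that the tree is compact if and only if $\Gamma(1)<\infty$. Under the additional assumption $\log x=\phi(x)^{o(1)}$, he showed that its Hausdorff dimension is $1+\liminf\log x/\log\phi(x)$, in analogy with the formula of Duquesne and Le Gall \cite{DLG} for L\'evy trees. We remove this assumption.

\begin{corollary}\label{cor:ICRT}
If $\Gamma(1)<\infty$, the ICRT almost surely has Hausdorff dimension
\[
1+\liminf_{x\to\infty}\frac{\log x}{\log(1/\Gamma(x))}.
\]
\end{corollary}

The two expressions can differ. Take $l_1$ large and $l_{k+1}=\exp(l_k^{1/4})$, and let the non-zero $\theta_i$ consist of $\lfloor l_k^{3/2}\rfloor$ copies of $c/l_k$ for each $k$. The earlier expression equals $3$, attained along $x=l_k$. The dimension equals $4$, attained along $x=l_k^{3/4}$.

\paragraph{Indications on the proofs}
A flow of finite energy yields a measure on $\cL$ by a second moment argument. The substance of Theorem \ref{thm:general} is the converse. The mean of a Frostman measure on $\cL$ is a flow, but its energy is not directly controlled, because a ray may cross arbitrarily many blocks within one scale. We prove a weak-type maximal inequality for sums along ancestral lines. By duality, it shows that a non-zero part of this flow has finite energy.

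For Theorem \ref{thm:scheme}, each scheme defines a flow. Conversely, we attach a scheme to each leaf in such a way that only $r^{-o(1)}$ schemes can be distinguished at scale $r$. If all schemes have small value, this gives an economical covering.

\paragraph{Related work}
Theorem \ref{thm:general} is modelled on Lyons' capacity criterion for percolation on trees \cite{Lyo}; see also \cite{PP}. Our maximal inequality is an analogue of his conductance bound. That theory does not apply directly, since blocks compete for the same children, and since the radius of a ball depends on the whole future of a ray. The duality step follows the method of Nikishin's factorisation theorem \cite{Nik}. The shape of \eqref{eq:value} is familiar from Moran sets \cite{FWW}. Schemes generalise the generations with indices in $[n_k,2n_k]$ used for the lower bound in \cite{Sen}, and covering a block at the scale of its later descendants is the idea behind the upper bound there.

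\paragraph{Plan of the paper}
Section \ref{sec:frame} identifies leaves with rays and deals with measurability. Section \ref{sec:lines} contains the maximal inequality. The upper bounds are proved in Section \ref{sec:upper}, the lower bounds in Section \ref{sec:lower}, and the corollaries in Section \ref{sec:comp}. The Appendix states the general results that we quote.

\section{General framework}\label{sec:frame}

\subsection{Some notation}

We write $n\preceq m$ if $n$ is an ancestor of $m$ or $n=m$, and $\cF_n:=\sigma((K_m,X_m):m\le n)$. The ancestors of $n$ and the points where they are glued form a random path $V_n$ ending at $n$. The initial path of length $i$ of a ray is $\omega|i$. A ray is \emph{present} if $\omega|i=V_{n_i}$ for all $i$. The height of a path is $\haut(v):=\sum_{l<|v|}\haut(z_l)$. Rays carry the product topology, which is Polish.

The total mass of a measure is denoted $|\cdot|$. Restricting a flow to a Borel set gives a flow of smaller energy. Constants $c,C>0$ may change from line to line. We often use
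\begin{equation}\label{eq:W}
\prod_{l=2}^n(1+u_l)=\prod_{l=2}^n(1-p_l)^{-1}=W_n,\qquad\sum_{l=2}^np_l\le\log W_n.
\end{equation}
In particular $\Pi_n\le1$ and $M_k\le\#S_k$ for every scheme.

\subsection{Leaves and rays}

\begin{lemma}
The map $\omega\mapsto\lim_i\rho_{n_i}$ is a bijection from the present rays of $\Omega$ onto $\cL$. If $n_i$ is the last common block of two such rays, their images are at distance $D_i(\omega,\omega')$.
\end{lemma}

\begin{proof}
Along a present ray of $\Omega$ the roots $\rho_{n_i}$ form a Cauchy sequence. Its limit is at distance $h_i>0$ from $\cT_{n_i-1}$, so it is a leaf. The distance formula follows from the definition of the glued metric and gives injectivity.

Conversely, let $x\in\cL$ be the limit of points $x_m\in\cT^*$. It is at positive distance from each block. If two points descend from different children of a block, their distance is at least the sum of their distances to that block. By induction there is therefore a present ray such that, for each $i$, the point $x_m$ eventually descends from $n_i$. Then $\dist(x,\rho_{n_i})=\dist(x,\cT_{n_i-1})$ is positive and tends to $0$, so it equals $h_i$.
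\end{proof}

We identify leaves with their rays; this identification is Borel in both directions. Let $\cL_n$ be the set of leaves whose ray visits block $n$.

\subsection{Measurability and zero-one law}

\begin{lemma}\label{lem:select}
The variable $\dimH\cL$ is almost surely constant. If it exceeds $t>0$, there is a random measure $\mu$ on $\Omega$, carried by the present rays, such that almost surely $0<|\mu|\le1$ and $\mu(U)\le(\diam U)^t$ for every Borel set $U\subset\cL$.
\end{lemma}

\begin{proof}
Consider the pairs formed by a configuration $(K_n,X_n)_{n\ge2}$ and a measure $\mu$ on $\Omega$ such that $0<|\mu|\le1$, the measure $\mu$ is carried by the present rays, and $\mu(B(\rho_n,r))\le r^t$ for all $n$ and all rational $r>0$. These pairs form a Borel set. The last condition gives $\mu(U)\le(\diam U)^t$, because every leaf is a limit of roots. The projection $\Xi_t$ of this set on the configurations is analytic. By (A1) and (A2) of the Appendix,
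\[
\{\dimH\cL>t\}\subset\Xi_t\subset\{\dimH\cL\ge t\}.
\]
By (A3), the dimension is measurable for the completed $\sigma$-field, and $\mu$ can be chosen measurably on $\Xi_t$.

For every $N$ we have $\cL=\bigcup_{n>N}\cL_n$, and the isometry class of $\cL_n$ depends only on $(K_m,X_m)_{m>n}$. Kolmogorov's zero-one law concludes the proof.
\end{proof}

\section{Study of the ancestral lines}\label{sec:lines}

\subsection{The law of one line}

By independence of the gluings, the law of $V_n$ is the restriction of $\pi$ to the paths ending at $n$. More generally, let $\pi_v$ be the measure on the extensions of $v$ given by the factors of \eqref{eq:pi} that come after $v$, with a unit mass at $v$ itself. For Borel $f\ge0$,
\begin{equation}\label{eq:mean}
\E\Big[\sum_{m\succeq n}f(V_m)\ \Big|\ \cF_n\Big]=\int f\,\dd\pi_{V_n}.
\end{equation}
Integrating out the points in \eqref{eq:pi} gives, for $A\subset\{2,\dots,n-1\}$,
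\begin{equation}\label{eq:anc}
\Pp\big(\text{the strict ancestors of $n$ are }\{1\}\cup A\big)=\frac1{W_{n-1}}\prod_{l\in A}u_l.
\end{equation}
By \eqref{eq:W}, each $l<n$ is thus an ancestor of $n$ with probability $p_l$, independently of the others; this is well known \cite{CH,Sen,MUB}. In particular $\E[e^{|V_n|}]\le eW_n^{e-1}$, and by the Borel--Cantelli lemma there is almost surely a $C$ such that
\begin{equation}\label{eq:depth}
|V_n|\le C\log(2nW_n)\quad\text{for all }n.
\end{equation}

When $W_n\to\infty$, let $Q$ be the law of the ray that visits each block $n$ independently with probability $p_n$ and leaves it at a point of law $\nu_n/w_n$. It disintegrates along $\pi$ like a flow, with $|Q_v|=p_n$ when $v$ ends at $n$.

\subsection{A maximal inequality}

For $N\ge n$ let $Y_N(n):=W_N^{-1}\sum_{n\preceq m\le N}w_m$. This is the conditional probability, given $\cF_N$, that $N+1$ descends from $n$. Call $n$ \emph{light} if $Y_N(n)\le1/2$ for all $N\ge n$. The descendants of a light block are light.

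\begin{lemma}\label{lem:light}
Almost surely, at most two present rays contain no light block.
\end{lemma}

\begin{proof}
The sequence $(Y_N(n))_{N\geq n}$ is a bounded martingale, as in the urn of \cite{Pem}. Let $Y_\infty(n)$ be its limit. If a present ray has no light block, then for each $i$ there is $N\ge n_i$ with $Y_N(n_i)>1/2$, and hence $Y_N(n_l)>1/2$ for all $l\le i$. So $Y_\infty(n_l)\ge1/2$ for every $l$. Three such rays would give three disjoint subtrees of total limiting mass at least $3/2$.
\end{proof}

\begin{proposition}\label{prop:max}
Let $g\ge0$ be a Borel function on paths and let $a>0$. For every $n$,
\[
\Pp\Big(n\text{ is light and }\sup_{m\succeq n}\sum_{n\preceq l\preceq m}g(V_l)>a\ \Big|\ \cF_n\Big)\le\frac4{a^2}\int g^2\,\dd\pi_{V_n}.
\]
\end{proposition}

\begin{proof}
Take $a=1$ and set $G(v):=\int g^2\,\dd\pi_v$. We work conditionally on $\cF_n$ and may assume $G(V_n)<\infty$. For a path $v$ extending $V_n$, let $\tau(v):=1-\sum g(v')$, where $v'$ runs over the initial paths of $v$ with $|V_n|\le|v'|<|v|$. When $\tau(v)>0$, define
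\[
f(v):=\frac{G(v)}{\tau(v)^2},\qquad
b(v):=\begin{cases}\dfrac{G(v)-g(v)^2}{(\tau(v)-g(v))^2}&\text{if }g(v)<\tau(v),\\[2mm] \infty&\text{otherwise.}\end{cases}
\]
In the first case, with $x=g/\tau$, we have $f=x^2+b(1-x)^2\ge b/(1+b)$. In the second case $f\ge1$. Moreover
\[
\log\frac2{1+e^{-4b}}\le\frac{2b}{1+b}\qquad(b\ge0).
\]
Indeed, both sides vanish at $0$, and their derivatives are ordered because $1+e^{4b}\ge2(1+b)^2$. In both cases we get
\begin{equation}\label{eq:key}
1+e^{-4b(v)}\ge2e^{-2f(v)}.
\end{equation}

Let $\sigma$ be the first time $N\ge n$ at which either $Y_N(n)>1/2$, or $N\succeq n$ and $g(V_N)\ge\tau(V_N)$. Write $\xi_N:=\one_{\{N\succeq n\}}$. Set $Z_n:=b(V_n)$ and, for $n<N\le\sigma$,
\[
Z_N:=Z_{N-1}+\xi_Nb(V_N)-\E[\xi_Nf(V_N)\mid\cF_{N-1}].
\]
If $m\succeq n$ and $g(V_m)<\tau(V_m)$, the definition of $G$ gives $b(V_m)=\sum_{k>m}\E[\one_{\{K_k=m\}}f(V_k)\mid\cF_m]$. When $Z_N$ is finite, it is the sum of these terms over $n\preceq m\le N<k$. Hence $Z_N\ge0$.

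On $\{N\le\sigma\}$, write $\E'$ for the expectation given $\cF_{N-1}$, and $y:=\E'[\xi_N]=Y_{N-1}(n)\le1/2$. By \eqref{eq:key} and Jensen's inequality,
\[
\E'\big[e^{-4\xi_Nb(V_N)}\big]\ge(1-2y)+\E'\big[2\xi_Ne^{-2f(V_N)}\big]\ge\exp\big(-4\,\E'[\xi_Nf(V_N)]\big).
\]
Thus $\exp(-4Z_{N\wedge\sigma})$ is a submartingale with values in $[0,1]$. On the event of the statement, $\sigma<\infty$ and $Z_\sigma=\infty$. That event therefore has probability at most $1-e^{-4b(V_n)}$. By \eqref{eq:key}, this is at most $4f(V_n)=4G(V_n)$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{Upper bound for arbitrary blocks}

\begin{proposition}\label{prop:upper}
If $\dimH\cL>s>0$, there is a non-zero flow $P$ with $\cE_s(P)<\infty$. It can be chosen to vanish on every Borel set that almost surely contains no present ray.
\end{proposition}

\begin{proof}
Fix $s<t<\dimH\cL$ and take $\mu$ from Lemma \ref{lem:select}. It has no atom, so by Lemma \ref{lem:light} the blocks of $\mu$-almost every ray are eventually light. Recall that $h_i>0$ and $h_i\to0$. We can thus fix $\delta\in(0,1)$ and an integer $I$, and restrict $\mu$ to the rays such that
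\begin{equation}\label{eq:restrict}
n_i\text{ is light whenever }h_i\le2\delta,\qquad\text{and}\qquad h_I\le\delta,
\end{equation}
while keeping $P^0:=\E[\mu]$ non-zero.

The measure $P^0$ is a flow: for $v$ ending at $n$, take $P_v^0:=\E[\mu|_{\cL_n}\mid V_n=v]$. For $\pi$-almost every such $v$, with $i=|v|$, we have $|P_v^0|\le1$ and
\begin{equation}\label{eq:frost}
P_v^0\big(\bd_n(z_i,z)\le r,\ h_{i+1}\le r\big)\le(4r)^t\qquad\text{for all }z\in\bb_n,\ r>0.
\end{equation}
Indeed, the corresponding set of leaves has diameter at most $4r$, and it suffices to consider countably many $(z,r)$.

\emph{Step 1: a weak-type estimate at one scale.} For Borel $g\ge0$ and $r\le\delta$, set
\[
T_rg(\omega):=\sum_{i:\ h_i(\omega)\le r}g(\omega|i).
\]
We claim that for all $a>0$,
\begin{equation}\label{eq:weak}
P^0(T_rg>a)\le\frac{8(4r)^t}{a^2}\int g^2\,\dd\pi.
\end{equation}
For an integer $q\ge-1$, let $g_q(v):=g(v)\one_{\{qr\le\haut(v)<(q+2)r\}}$. Let $\mathcal C_q$ be the set of $\preceq$-minimal blocks among those with $\haut(V_n)\ge qr$. Call $n\in\mathcal C_q$ bad if the event of Proposition \ref{prop:max} occurs for $g_q$. The event $\{n\in\mathcal C_q\}$ belongs to $\cF_n$, and distinct elements of $\mathcal C_q$ have disjoint sets of descendants. By Proposition \ref{prop:max} and \eqref{eq:mean}, the expected number of bad pairs $(q,n)$ is at most
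\[
4a^{-2}\sum_q\int g_q^2\,\dd\pi=8a^{-2}\int g^2\,\dd\pi.
\]
Now take a present ray satisfying \eqref{eq:restrict} and $T_rg>a$. Choose $q$ with $(q+1)r\le h_0<(q+2)r$. The ray visits a block $n_i\in\mathcal C_q$. Then $h_i<2r$, so $n_i$ is light. If $h_l\le r$, then $\haut(\omega|l)=h_0-h_l\in[qr,(q+2)r)$, so $l\ge i$ and $g(\omega|l)=g_q(\omega|l)$. Hence $n_i$ is bad, and the leaf lies within distance $2r$ of $\rho_{n_i}$. Each such ball has $\mu$-mass at most $(4r)^t$, which proves \eqref{eq:weak}.

\emph{Step 2: duality.} Put $r_j:=2^{-j}\delta$ for $j\ge0$. Let $\mathcal G$ be the convex set of sequences $g=(g_j)$ of bounded non-negative Borel functions such that $g_j(v)=0$ when $j+|v|$ is large enough, and
\[
\sum_jr_j^s\int g_j^2\,\dd\pi\le1.
\]
The function $Tg:=\sum_jT_{r_j}g_j$ is bounded. Applying \eqref{eq:weak} with thresholds $a(j+1)^{-2}$ gives
\[
P^0(Tg>2a)\le Ca^{-2}\sup_j\,(j+1)^4r_j^{t-s}.
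\]
Fix $a$ so that the right-hand side is at most $|P^0|/2$.

The set of functions $0\le\varphi\le1$ with $\int\varphi\,\dd P^0\ge|P^0|/2$ is convex and weakly compact in $L^2(P^0)$. For each $g\in\mathcal G$ it contains $\varphi=\one_{\{Tg\le2a\}}$, which satisfies $\int\varphi\,Tg\,\dd P^0\le2a$. By the minimax theorem (A4), a single $\varphi$ satisfies this for all $g\in\mathcal G$.

Let $P:=\varphi P^0$, so that $P_v=\varphi P_v^0$, and let $f_j(v):=P_v(h_{|v|}\le r_j)$. Then $\sum_j\int f_jg_j\,\dd\pi=\int Tg\,\dd P\le2a$ for all $g\in\mathcal G$. Since $\pi$ is $\sigma$-finite, it follows that
\begin{equation}\label{eq:L2}
\sum_jr_j^{-s}\int f_j^2\,\dd\pi\le4a^2.
\end{equation}

\emph{Step 3: the energy.} For $D>0$ we have $D^{-s}\le\delta^{-s}+2^s\sum_jr_j^{-s}\one_{\{D\le r_j\}}$. The constant term contributes a finite amount, since \eqref{eq:restrict} and $|P_v|\le1$ give $\int|P_v|^2\,\pi(\dd v)\le I+\int f_0^2\,\dd\pi$.

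If $D_i(\omega,\omega')\le r_j$, then either both rays have $h_i\le r_j$, or one of them has $h_{i+1}\le r_j<h_i$. By \eqref{eq:frost}, with $i=|v|$,
\[
P_v^{\otimes2}(D_i\le r_j)\le f_j(v)^2+2(4r_j)^t\,P_v(h_{i+1}\le r_j<h_i).
\]
A ray satisfies $h_{i+1}\le r_j<h_i$ for at most one $i$, so the last term has $\pi$-integral at most $2(4r_j)^t$. Together with \eqref{eq:L2} and $t>s$, this gives $\cE_s(P)<\infty$. The last assertion holds because $P\le\E[\mu]$.
\end{proof}

\subsection{Upper bound in terms of schemes}\label{sec:upscheme}

\begin{proposition}\label{prop:upscheme}
Assume \eqref{eq:scaled}, $(\star)$ and $(B_d)$. If every scheme has value less than $s>0$, then $\dimH\cL\le s$ almost surely.
\end{proposition}

The idea is to record, along a ray, the blocks that are markedly larger than all later ones. A coarse description of these blocks determines a scheme, whose relays are chosen greedily. We cover the leaf when its ray uses a forbidden relay, or when one of the ratios in \eqref{eq:value} falls below $s$.

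\subsubsection{Labels and words}

Multiplying all the $\lambda_n$ by a constant changes neither the dimension nor the set of values, so assume $\lambda_n\le1/e$. Fix $\eps\in(0,1)$ and set $a_j:=\exp(-(1+\eps)^j)$. The \emph{class} of $n$ is the $j\ge0$ with $a_{j+1}<\lambda_n\le a_j$. By $(\star)$ each class is finite, and the largest index $L_j$ of a non-empty class $j$ satisfies
\begin{equation}\label{eq:Lj}
\log(2L_jW_{L_j})\le a_j^{-o(1)}\qquad(j\to\infty).
\end{equation}

By $(B_d)$(iii) we have $\diam\bb_n\le C\lambda_n^{1-\eps/2}$. By \eqref{eq:depth} and $(\star)$, every present ray has $\lambda_{n_l}^{\eps/2}\le C(l+1)^{-2}$. So there is almost surely a constant $C_0$ such that, for all present rays and all $i,j$,
\begin{equation}\label{eq:height}
\text{if all the blocks $n_l$, $l\ge i$, have class at least $j$, then }h_i\le C_0a_j^{1-\eps}.
\end{equation}

The \emph{windows} are the intervals of indices $n\ge2$ on which $\lfloor\log_2W_{n-1}\rfloor$ is constant. The \emph{level} of an index $n\ge2$ of class $j$ and positive weight is $\lfloor\log_2u_n\rfloor$ if $u_n\ge L_j^{-3}$, and the symbol $*$ otherwise. Its \emph{type} consists of its class, window and level. A \emph{label} of class $j$ is a type of class $j$ together with an integer $0\le b\le\log_2L_j$. A \emph{word} is a sequence of labels with strictly increasing classes $j_1<j_2<\cdots$.

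By \eqref{eq:Lj} there are at most $a_j^{-o(1)}$ labels of class $j$. As $\log(1/a_j)$ grows geometrically,
\begin{equation}\label{eq:words}
\#\{\text{finite words with last class }j\}\le\prod_{i\le j}\big(1+a_i^{-o(1)}\big)=a_j^{-o(1)}.
\end{equation}

\subsubsection{The scheme associated with a word}

Fix an integer $N\ge2$ and a word. Set $c_0:=N$, and put in $F_1$ all indices of positive weight in $[2,N]$. At step $k$, list the indices larger than $c_{k-1}$ that have the type of the $k$-th label. List them by increasing index if the level is not $*$, and by decreasing $u_n$ otherwise, with ties broken by index. If $b$ is the integer in the label, let $S_k$ consist of the first $2^b$ terms, and $\widehat S_k$ of the terms with rank in $[2^b,2^{b+1})$. We keep only the words for which every $\widehat S_k$ is non-empty. With either ordering,
\begin{equation}\label{eq:hat}
\#\widehat S_k\le\#S_k,\qquad\sum_{n\in\widehat S_k}u_n\le2\,\#S_k\cdot\min_{S_k}u.
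\end{equation}

Set $c_k:=\max S_k$ and $r_k:=a_{j_k+1}$. Scan the indices $n\in(c_{k-1},\min S_k)$ of positive weight in increasing order. Put $n$ in $F_k$ if $p_n\le\Pi_nr_k^s$, and in a set $E_k$ otherwise. This makes sense because $\Pi_n$ depends only on earlier decisions. An infinite word thus defines a scheme, with $M_k'\ge r_k^{-s}$ for $k\ge2$.

Let $J_k$ be the window of the $k$-th label, with its last element removed if it has one. Then $\prod_{l\in J_k}(1+u_l)\le2$. Say that $n$ \emph{complies at step $k$} if its strict ancestors other than $1$ consist of one element from each of $\widehat S_1,\dots,\widehat S_{k-1}$, together with some elements of $\bigcup_{i\le k}(F_i\cup J_i)$. By \eqref{eq:anc} and \eqref{eq:hat}, this has probability at most
\[
\frac{2^{2k-1}}{W_{n-1}}\prod_{l\in F_1\cup\dots\cup F_k,\ l<n}(1+u_l)\ \prod_{i<k}\Big(\#S_i\cdot\min_{S_i}u\Big).
\]
For $n\in E_k$ this is at most $4^k\Pi_n\le4^kp_nr_k^{-s}$. For $n\in\widehat S_k$ it is at most $4^k\min_{S_k}\Pi$, because $S_k$ and $\widehat S_k$ lie in one window. Therefore
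\begin{align}
\E\,\#\{n\in E_k\text{ complying at step }k\}&\le4^kr_k^{-s}\log W_{L_{j_k}},\label{eq:countE}\\
\E\,\#\{n\in\widehat S_k\text{ complying at step }k\}&\le4^kM_k.\label{eq:countS}
\end{align}

\subsubsection{Construction of the coverings}

\begin{proof}[Proof of Proposition \ref{prop:upscheme}]
For each finite word, of length $k$ and last class $j$, take the balls of radius $(C_0+2)a_j^{1-\eps}$ with the following centres.
\begin{itemize}
\item[(a)] The roots of the blocks of $E_k$ that comply at step $k$.
\item[(b)] If $M_k<r_k^{-s}$, the roots of the blocks of $\widehat S_k$ that comply at step $k$.
\item[(c)] If $k\ge2$ and $M_{k-1}(r_{k-1}/r_k)^d<r_k^{-s}$, for each $n\in\widehat S_{k-1}$ that complies at step $k-1$, the centres of a minimal covering of $\bb_n$ by balls of radius $a_j$.
\end{itemize}
The genealogy is independent of the $\sB_n$. In (c), each block needs on average at most $C(a_{j_{k-1}}/a_j)^{d+\eps}\le C(r_{k-1}/r_k)^da_j^{-\eps}$ balls. Also $k\le j+1$ and $r_k=a_j^{1+\eps}$. By \eqref{eq:Lj}, \eqref{eq:words}, \eqref{eq:countE} and \eqref{eq:countS}, the expected total number of balls associated with class $j$ is at most
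\begin{equation}\label{eq:total}
a_j^{-s(1+\eps)-\eps-o(1)},
\end{equation}
uniformly in $N$.

Let $\mathcal A_N$ be the event that no $m>N$ has a parent $l\ge2$ with $u_l<m^{-3}$. Since $\Pp(K_m=l)\le u_l$, we have $\Pp(\mathcal A_N^c)\le\sum_{m>N}m^{-2}$. We show that the balls almost surely cover $\cL$ on $\mathcal A_N$.

Take a leaf and set $m_0:=N$. Among the blocks of its ray that exceed $m_{k-1}$, let $j_k$ be the smallest class, and $m_k$ the last block of that class. We build a word such that, for each $k$, we have $m_k\in\widehat S_k$ and all later blocks of the ray exceed $c_k$. Suppose this is done up to $k-1$. Then $m_k>c_{k-1}$, so we can take the type of $m_k$ and choose $b$ with $m_k\in\widehat S_k$. If the level is not $*$, then $m_k\ge c_k$. If it is $*$, the next block $m$ of the ray satisfies $m^{-3}\le u_{m_k}<L_{j_k}^{-3}$, so $m>L_{j_k}\ge c_k$. This completes the induction.

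A block of the ray strictly between $m_{k-1}$ and $m_k$ belongs to $F_k\cup E_k$ if it is smaller than $\min S_k$, and to $J_k$ otherwise. Suppose that for some $k$ one of these blocks is in $E_k$, and take the first such block along the ray. It complies at step $k$, and by \eqref{eq:height} the leaf is in a ball of kind (a). Otherwise every $m_k$ complies at step $k$. The scheme has value less than $s$ and $M_k'\ge r_k^{-s}$ for $k\geq2$, so the condition in (b) or in (c) holds for some $k$. By \eqref{eq:height} the leaf is in one of the corresponding balls.

The smallest class that occurs tends to infinity with $N$. If $t(1-\eps)>s(1+\eps)+\eps$, then by \eqref{eq:total} the sum of $a_j^{t(1-\eps)}$ over all the balls tends to $0$ in mean. So $\cL$ almost surely has zero $t$-dimensional Hausdorff measure. Let $\eps\to0$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{From a flow to a measure on the leaves}

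\begin{proposition}\label{prop:lower}
If a non-zero flow $P$ has $\cE_s(P)<\infty$, then $\dimH\cL\ge s$ almost surely.
\end{proposition}

\begin{proof}
By Egorov's theorem and inner regularity, we may assume that $P$ is a probability measure carried by a compact set $\mathcal K\subset\Omega$ on which $h_0\le R$ and $h_i\to0$ uniformly. Let $l(n,m)$ be the generation of the last common ancestor of $n$ and $m$, and set
\[
\mu_i:=\sum_{n:\ |V_n|=i}|P_{V_n}|\,\delta_{\rho_n},\qquad
I_i:=\sum_{n,m:\ |V_n|=|V_m|=i}\iint D_{l(n,m)}^{-s}\,\dd P_{V_n}\,\dd P_{V_m}.
\]
By \eqref{eq:mean}, $\E|\mu_i|=1$. Two lines that separate at a block $k$ use disjoint sets of gluings afterwards. So, given $V_k=v$, the mean measure of the pairs $(V_n,V_m)$ with last common ancestor $k$ is at most $\pi_v\otimes\pi_v$. By uniqueness of disintegrations, $P_v=\int_{|v'|=i}P_{v'}\,\pi_v(\dd v')$ for almost every $v$ with $|v|\le i$. Hence $\E[I_i]\le\cE_s(P)$.

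We also have $|\mu_i|^2\le(2R)^sI_i$. By the Paley--Zygmund and Markov inequalities, there are $c,C$ such that $\Pp(|\mu_i|\ge1/2,\ I_i\le C)\ge c$ for all $i$. With probability at least $c$ this event occurs for infinitely many $i$. Assume that it does.

The blocks $n$ for which $V_n$ begins a ray of $\mathcal K$ form a locally finite tree. Its infinite branches are present rays of $\mathcal K$. By K\"onig's lemma and the uniform convergence $h_i\to0$, any sequence of distinct blocks of this tree has a subsequence whose roots converge to a leaf in $\mathcal K$. So the $\mu_i$ live on one compact subset of $\cT$. Along a subsequence of the good indices $i$, they converge weakly to a measure $\mu$ on $\cL$ with $|\mu|\ge1/2$.

In each term of $I_i$, including those with $n=m$, we have $D_{l(n,m)}\le\dist(\rho_n,\rho_m)+h_i(\omega)+h_i(\omega')$. Thus $\iint(\dist+\eta)^{-s}\,\dd\mu\,\dd\mu\le C$ for every $\eta>0$. Let $\eta\to0$ and apply (A2). We get $\dimH\cL\ge s$ with positive probability, hence almost surely by Lemma \ref{lem:select}.
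\end{proof}

\subsection{The flow associated with a scheme}

\begin{proposition}\label{prop:lowscheme}
Assume \eqref{eq:scaled}, $(\star)$ and $(B_d)$. If some scheme has value greater than $s>0$, then $\dimH\cL\ge s$ almost surely.
\end{proposition}

\begin{proof}
Fix $0<t<s$ and $0<\eta<s-t$, and let $d':=\min(t,(d-\eta)_+)$. Call block $n$ good if
\[
\bar\nu_n(\haut\ge\lambda_n/C_1)\ge1/C_1\qquad\text{and}\qquad\iint\sD_n^{-d'}\,\dd\bar\nu_n\,\dd\bar\nu_n\le C_1,
\]
the second condition being void if $d'=0$. For $C_1$ large this has positive probability, by $(B_d)$(ii). Let $S_k^*$ be the set of good blocks of $S_k$. For large $k$ we have $\#S_k\ge M_k\ge r_k^{-s}$, and $k=o(\log(1/r_k))$. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely $\#S_k^*\ge c\,\#S_k$ for all $k\ge k_0$, for some $k_0$. We now condition on the blocks.

Let $P$ be the law of the following ray, all choices being independent. Besides block $1$, for each $k\ge k_0$ it visits each $n\in F_k$ with probability $p_n$, and one uniform block of $S_k^*$. It leaves a visited block $n$ at a point of law $\bar\nu_n$, conditioned on $\haut\ge\lambda_n/C_1$ if $n\in S_k^*$.

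This ray belongs to $\Omega$. Indeed $\diam\bb_n\le C(\log(2nW_n))^{-2}$, and $p_n\le\log W_n-\log W_{n-1}$, so
\[
\int h_0\,\dd P\le C+C\sum_{n\geq2}\frac{p_n}{(\log2W_n)^2}+C\sum_{k\ge k_0}\frac1{(\log2\#S_k^*)^2}<\infty.
\]

Let $q_n$ be the probability that the ray visits $n$; it is $p_n$ on $F_k$ and $1/\#S_k^*$ on $S_k^*$. For $n\in F_k\cup S_k^*$, the probability that the ray visits a given possible set $A\subset(1,n)$ and then $n$ equals
\[
q_n\prod_{l\in A\cap F}u_l\ \prod_{l\in F_{k_0}\cup\dots\cup F_k,\ l<n}(1+u_l)^{-1}\prod_{k_0\le i<k}(\#S_i^*)^{-1}.
\]
Compare this with \eqref{eq:anc}, and note that each conditioned point has density at most $C_1$. We see that $P$ is a flow, with $|P_v|\le C^kq_n/\Pi_n$ when $v$ ends at $n$. The $\pi$-integral of $|P_v|$ over these paths is $q_n$.

For $n\in F_k$ we have $D\ge r_k/C_1$. The paths ending in $F_k$ therefore contribute to $\cE_t(P)$ at most
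\[
C^kr_k^{-t}\sum_{n\in F_k}\frac{p_n^2}{\Pi_n}\le\frac{C^kr_k^{-t}}{M_k'}\log W_{\max S_k}\le r_k^{s-t-o(1)},
\]
where we used $(\star)$. For $n\in S_k^*$ we have $D^{-t}\le\bd_n(z,z')^{-d'}(r_{k+1}/C_1)^{d'-t}$, where $z,z'$ are the two exit points. The paths ending in $S_k^*$ thus contribute at most
\[
C^kM_k^{-1}r_k^{-d'}r_{k+1}^{d'-t}.
\]
If $d'=t$, the first ratio in \eqref{eq:value} bounds this by $r_k^{s-t-o(1)}$. Otherwise $d'\ge d-\eta$, and the third ratio bounds it by $r_{k+1}^{s-t-\eta-o(1)}$. All these bounds are summable, and block $1$ contributes a finite amount. So $\cE_t(P)<\infty$, and Proposition \ref{prop:lower} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:scheme}]
Theorem \ref{thm:general} is the conjunction of Propositions \ref{prop:upper} and \ref{prop:lower}. Theorem \ref{thm:scheme} is that of Propositions \ref{prop:upscheme} and \ref{prop:lowscheme}.
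\end{proof}

\section{Computations of the dimension}\label{sec:comp}

We use repeatedly that, for large $k$, the third ratio in \eqref{eq:value} is a convex combination of the first ratio and of $d$.

\subsection{Power laws}

For $\gamma>1$ and $x>0$ let
\[
\Phi_{\alpha,\gamma}(x):=\frac{(1-\alpha d)x-(\gamma-1)}{\alpha x(1+x)}.
\]
When $\alpha d<1$, the discriminant of the quadratic equation $\Phi_{\alpha,\gamma}(x)=y$ shows that $d+\max\Phi_{\alpha,\gamma}=\Delta(\alpha,\gamma,d)$.

\begin{lemma}\label{lem:sqrt}
Let $\gamma>1$ and $\alpha d<1$. Suppose that a scheme satisfies $\#S_k\to\infty$, $r_k\le(\#S_k)^{-\alpha+o(1)}$ and $\min_{S_k}u\le(\#S_k)^{-\gamma+o(1)}$. Then its value is at most $\Delta(\alpha,\gamma,d)$.
\end{lemma}

\begin{proof}
Suppose that the value exceeds some $s>d$, and fix $0<\alpha'<\alpha$ and $1<\gamma'<\gamma$. Put $t_k:=\log\#S_k$ and $\Sigma_k:=\sum_{i<k}t_i$. For large $k$ we have $\log M_k\le t_k-(\gamma'-1)\Sigma_k$ and $M_kr_k^d\ge r_{k+1}^{d-s}$. Hence
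\[
(1-\alpha'd)\,t_k-(\gamma'-1)\Sigma_k\ge\alpha'(s-d)\,t_{k+1}.
\]
With $x_k:=t_k/\Sigma_k$, this gives $x_k\ge\gamma'-1$ and $(s-d)x_{k+1}\le\Phi_{\alpha',\gamma'}(x_k)\,x_k$. As $x_k$ does not tend to $0$, we must have $s-d\le\max\Phi_{\alpha',\gamma'}$. Let $(\alpha',\gamma')\to(\alpha,\gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
Every scheme has $M_k\le\#S_k\le r_k^{-1/\alpha+o(1)}$, hence value at most $1/\alpha$. For $\gamma\ge1$ we have $\log W_n\le n^{o(1)}$, so $(\star)$ holds. In the schemes below, $x>0$ is fixed, $n_1$ is large, $n_{k+1}=\lceil n_k^{1+x}\rceil$ and $r_k=\min_{S_k}\lambda$.

\emph{Case $\gamma>1$.} The weights are summable. Take $S_k=(n_k,2n_k]$ and $F=\emptyset$. Then $M_k=n_k^{1-(\gamma-1)/x+o(1)}$, and the value is
\begin{equation}\label{eq:powval}
\min\Big\{\frac{1-(\gamma-1)/x}{\alpha},\ d+\Phi_{\alpha,\gamma}(x)\Big\}.
\end{equation}
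If $\alpha d\ge1$, this tends to $1/\alpha$ as $x\to\infty$. If $\alpha d<1$, choose $x$ maximising $\Phi_{\alpha,\gamma}$. The second term then exceeds $d$, so it is the smaller one, and the value is $\Delta(\alpha,\gamma,d)$. Conversely, Lemma \ref{lem:sqrt} applies to every scheme of positive value, since $\max S_k\ge\#S_k$.

\emph{Case $\gamma=1$.} Let $S_k\subset(n_k,2n_k]$ be an interval with $\#S_k=n_k^{1-o(1)}$ and $\sum_{S_k}u_n\le1$. Let $F$ contain all other indices $n\geq2$ of positive weight. Then $\Pi_n=n_k^{o(1)}$ for $n\le\max S_k$, so $M_k$ and $M_k'$ are at least $n_{k-1}^{1-o(1)}$, and in fact $M_k=n_k^{1-o(1)}$. The value is at least $1/(\alpha(1+x))$. Let $x\to0$, and note that $\Delta(\alpha,1,d)=1/\alpha$.

\emph{Case $\gamma<1$.} We use Theorem \ref{thm:general}. Let $\kappa:=\alpha+\gamma-1$. Consider the blocks of $[2^j,2^{j+1})$ visited by a ray of law $Q$, and those among them that it leaves at height at least $c\lambda_n$. By Chernoff's bound, both sets almost surely have $2^{j(1-\gamma+o(1))}$ elements. So $h_{i+1}=n_i^{-\kappa+o(1)}$. For small $c$, the restriction of $Q$ to $\{h_{i+1}\ge cn_i^{-\kappa-\eps}\text{ for all }i\}$ is a non-zero flow. Its energy is at most $C\sum_np_n^2n^{s(\kappa+\eps)}$, which gives $\dimH\cL\ge(2\gamma-1)/\kappa$.

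Conversely, by \eqref{eq:anc} and Chernoff's bound, almost surely every large $m$ has $m^{1-\gamma+o(1)}$ ancestors in $[m/2,m)$. So every present ray visits each $[2^j,2^{j+1})$ with $j$ large, has $2^{j(1-\gamma+o(1))}$ blocks in $[2^j,2^{j+2})$, and satisfies $h_i\le n_i^{-\kappa+o(1)}$. Let $0<s<\dimH\cL$. The flow $P$ of Proposition \ref{prop:upper} is carried by rays with these properties. After restricting $P$, we may assume that they hold uniformly, with an error $\eps$ in the exponents. Let $q_n$ be the $P$-mass of the rays that visit $n$. The paths ending at $n$ have $\pi$-mass one, so the Cauchy--Schwarz inequality gives
\[
\cE_s(P)\ge c\sum_nq_n^2\,n^{s(\kappa-\eps)}\qquad\text{and}\qquad\sum_{2^j\le n<2^{j+2}}q_n^2\ge c\,2^{j(1-2\gamma-2\eps)}
\]
for large $j$. The energy is finite, so $s(\kappa-\eps)\le2\gamma-1+2\eps$. Let $\eps\to0$.
\end{proof}

\subsection{Segments glued according to length}

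\begin{proof}[Proof of Corollary \ref{cor:CH}]
Here $d=1$ and, after scaling, $w_n=\lambda_n$. Hypothesis $(\star)$ holds.

(i) The infimum in the statement equals $\sigma:=\limsup_{r\to0}\log\#\{n:\lambda_n\ge r\}/\log(1/r)$, and $\sigma\le1$. No value exceeds $\sigma$, because $M_k\le\#S_k$. Conversely, take $F=\emptyset$ and $S_k=\{n>\max S_{k-1}:\lambda_n\ge r_k\}$, with $S_0=\{1\}$. Choose $r_k$ along the upper limit and decreasing so fast that $M_k=r_k^{-\sigma+o(1)}$. As $\sigma\le d$, the value is $\sigma$.

(ii) Let $\delta$ be the lower limit in the statement. Take a scheme of value greater than $s$, a large $n$, and $k$ with $r_{k+1}\le\lambda_n<r_k$. Then $S_k\subset[1,n)$, so $W_n\ge M_kr_k$. The inequality $M_kr_k\ge r^{1-s}$ holds for $r=r_k$ and for $r=r_{k+1}$, hence for $r=\lambda_n$. Thus $s\le1+\delta$.

Conversely, let $\delta'\ge0$ be such that $W_n\ge\lambda_n^{-\delta'}$ for large $n$. We use the scales $a_j$ of Section \ref{sec:upscheme}. The window $I_i:=\{n:2^i\le W_{n-1}<2^{i+1}\}$ has weight equivalent to $2^i$. By the pigeonhole principle, for large $i$ there is a power of two $y_i$ such that $S(i):=\{n\in I_i:y_i\le\lambda_n<2y_i\}$ has weight at least $c2^i/\log^2y_i$. The $y_i$ are non-increasing.

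Group the large integers $i$ into maximal intervals $(i_{k-1},i_k]$ on which $y_i$ stays in one interval $(a_{j_k+1},a_{j_k}]$. Take
\[
S_k=S(i_k),\qquad r_k=a_{j_k+1},\qquad F_k=\bigcup_{i_{k-1}+1<i<i_k}I_i.
\]
Each step leaves at most two windows out of $F$, and $\#S_k\min_{S_k}u\ge c/\log^2r_k$. So $\Pi_n\ge\exp(-Cj_k^2)=r_k^{o(1)}$ for $n\le\max S_k$. The assumption on $\delta'$, applied in $S(i_{k-1}+1)$, gives $2^{i_{k-1}}\ge ca_{j_k}^{-\delta'}$. Also $\lambda_n\le2a_{j_k}$ on $F_k\cup S_k$. Therefore
\[
M_k'\ge a_{j_k}^{-1-\delta'+o(1)},\qquad M_k\ge a_{j_k}^{-1+o(1)}a_{j_{k+1}}^{-\delta'}.
\]
The value is at least $(1+\delta')/(1+\eps)$. Let $\eps\to0$ and $\delta'\to\delta$.

(iii) The value $1/\alpha$ is given by (ii). As $\gamma$ ranges over $(1,\infty)$, the number $\Delta(\alpha,\gamma,1)$ ranges over $(1,1/\alpha)$. So fix $\gamma>1$ and put $b:=\gamma-\alpha$ and $H_m:=\lceil e^{(\log m)^2}\rceil$. For each large $m$, remove from the sequence $(n^{-\alpha})$ a batch of $\lceil m^{b-1}H_m^\alpha\rceil$ consecutive terms starting at position $H_m$. These batches are disjoint and their union has density zero. Call their terms short and the others long. Reinsert the $m$-th batch just after the $m$-th long term.

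The $m$-th batch has total length equivalent to $m^{b-1}$, and $b>1-\alpha$. So the $m$-th long segment has $\lambda\sim m^{-\alpha}$, $W\asymp m^b$ and $u\asymp m^{-\gamma}$. Its new index is at most $\exp(C\log^2m)$, and $(\star)$ holds.

Let $S_k$ consist of the long segments of rank in $(n_k,2n_k]$, and $F_k$ of the short segments between $S_{k-1}$ and $S_k$. The factors $1+u_l$ omitted from $F$ have a bounded product at each step. On $F_k$, the numbers $p_n$ are smaller than any power of $r_k$. So the value is again \eqref{eq:powval}, which gives the lower bound $\Delta(\alpha,\gamma,1)$.

The short segments of length at least $r$ have total length $r^{-o(1)}$, so there are at most $r^{-1-o(1)}$ of them. In a scheme of value greater than $1$, at least half of $S_k$ is therefore long when $k$ is large. One of these long segments has rank at least $\#S_k/2$, and Lemma \ref{lem:sqrt} gives the upper bound.
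\end{proof}

\subsection{Inhomogeneous continuum random trees}

Let $\fm:=\theta_0^2\,\dd x+\sum_i\theta_i\delta_{\zeta_i}$, where the $\zeta_i$ are independent exponential variables with rates $\theta_i$. Cut $[0,\infty)$ at the points of a Poisson process of intensity $\fm[0,x]\,\dd x$. We quote three facts from \cite[Sections 2.1, 4.1 and 4.3]{BR}.
\begin{itemize}
\item The ICRT is our space $\cT$, built from the successive pieces, rooted at their left ends and carrying the restrictions of $\fm$.
\item Almost surely $\fm[0,x]\sim\phi(x)$ as $x\to\infty$.
\item Given $\fm$, the distance in $\cT$ from a fixed $y\geq0$ to the subtree $[0,x]$ is stochastically dominated by an exponential variable of mean $4/\fm[0,x]$.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor:ICRT}]
The function $\phi$ is concave and unbounded, with $\phi(0)=0$ and $\phi(x)\le x$. So $x_k:=\phi^{-1}(2^k)$ satisfies $x_{k+1}\ge2x_k$ and $x_k\ge2^k$. Set $R_k:=\sum_{i\ge k}2^{-i}\log x_i$, so that $R_k/2\le R_{k+1}\le R_k$. For $x\in[x_k,x_{k+1}]$, summation by parts gives $\Gamma(x)\asymp R_{k+1}-2^{-k}\log x$, and concavity gives $\Gamma(x)\ge1/\phi(x)$. Hence $c\,\Gamma(x)\le R_k\le C\,\Gamma(x)\log x$, and
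\[
\tau:=\limsup_{x\to\infty}\frac{\log(1/\Gamma(x))}{\log x}=\limsup_{k\to\infty}\frac{\log(1/R_k)}{\log x_k}\in[0,1].
\]
We must show that the dimension is $1+1/\tau$.

Let $J_k:=(x_k,x_{k+1}]$ and $J_k':=(x_k/2,x_{k+1}]$. Almost surely, for large $k$, we have $\fm(J_k)\ge2^{k-1}$ and $2^{k-2}\le\fm[0,x]\le2^{k+2}$ on $J_k'$. The estimates at step $k$ below are made on this $\fm$-measurable event.

\emph{Upper bound.} Let $t=48\cdot2^{-k}\log x_{k+1}$. If a point of $[0,x_{k+1}]$ is at distance more than $2t$ from $[0,x_k]$, then the points of $[0,x_{k+1}]$ at distance more than $t$ have total length at least $t$. By the third fact above, this has probability at most $x_{k+1}^{-2}/t\le1/x_{k+1}$. So, as in \cite{BR}, almost surely for large $k$,
\begin{equation}\label{eq:dH}
\sup_{y\le x_{k+1}}\dist(y,[0,x_k])\le C2^{-k}\log x_{k+1}.
\end{equation}
Thus $\cT$ lies within $CR_k$ of a tree of length $x_k$. It is covered by $Cx_k/R_k$ balls of radius $CR_k$, so $\dimH\cT\le1+1/\tau$.

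\emph{Two estimates on the blocks.} Fix a small $\eps>0$. The measure $\E[\fm]$ has density $\phi'$, and $\sum_i\theta_i^2\,\Pp(\zeta_i>x_k/2)\le\phi'(x_k/2)\le2^{k+1}/x_k$. Treating the diagonal terms separately, we get for $y\ge0$
\begin{equation}\label{eq:pairs}
\E\,\fm^{\otimes2}\{(z,z')\in J_k'\times J_k':|z-z'|\le y\}\le C2^k(1+2^ky)/x_k.
\end{equation}
Let $\mathcal I_k$ be the set of blocks whose right end is in $J_k$. For large $k$ there is a cut in $(x_k/2,x_k]$, so these blocks lie in $J_k'$. Given $\fm$, two points of $J_k'$ at distance $y$ are in the same block with probability at most $\exp(-2^{k-2}y)$. By \eqref{eq:pairs}, Markov's inequality and the Borel--Cantelli lemma, for large $k$,
\begin{equation}\label{eq:p2}
\sum_{n\in\mathcal I_k}p_n^2\le2^{-k}x_k^{-1+\eps}.
\end{equation}

Let $y_k:=\eps^22^{-k-2}\log x_k$, and let $G_k$ be the set of $z\in J_k$ with no cut in $[z-y_k,z)$. Given $\fm$, the mean of $\fm(G_k)$ is at least $2^{k-1}x_k^{-\eps^2}$. Its variance is at most the random mass in \eqref{eq:pairs} with $y=y_k$. By Chebyshev's inequality and the Borel--Cantelli lemma, $\fm(G_k)\ge2^{k-2}x_k^{-\eps^2}$ for large $k$.

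\emph{The flow.} Condition on the blocks. Let $A_k$ be the event that a ray leaves some block at a point of $G_k$. For large $k$, it involves only the blocks of $\mathcal I_k\cup\mathcal I_{k+1}$, and
\[
Q(A_k)\ge1-\exp\big(-2^{-k-3}\fm(G_k)\big)\ge x_k^{-2\eps^2}.
\]
Group the large even integers $k$ by the value of $\lfloor\log_{1+\eps}\log x_k\rfloor$, and \emph{select} the first element of each group. Let $P$ be obtained from the product measure $Q$ by conditioning the coordinates in $\mathcal I_k\cup\mathcal I_{k+1}$ on $A_k$, for every selected $k$.

The sum of $\log x_i$ over the selected $i\le k$ is at most $3\eps^{-1}\log x_k$. Hence $|P_v|\le p_nx_k^{6\eps}$ when $v$ ends at $n\in\mathcal I_k$. Conditioning on the first block that realises $A_i$ shows that the ray visits on average at most $1+\sum_{\mathcal I_k}p_n\le C$ blocks of $\mathcal I_k$. By \eqref{eq:dH}, these blocks have length at most $C2^{-k}\log x_{k+1}$. So $h_0$ has finite mean, and $P$ is a flow.

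Let $k'$ be the first selected integer after $k$. After a block of $\mathcal I_k$, the remaining height of the ray is at least
\[
\sum_{i\ge k'\text{ selected}}y_i\ge c\,\eps^2R_{k'}.
\]
Indeed, in the series $R_{k'}$ the terms of one group add up to at most a constant times the first of them, and each odd term is at most twice the next term. The even integers of $[k-1,k'-2]$ lie in one group. Since $x_{i+1}\ge2x_i$, this gives $2^{k'-k}\le4x_k^\eps$, and so $R_{k'}\ge cx_k^{-\eps}R_k$.

Let $s>1$. Using \eqref{eq:p2}, and the bounds $R_k\ge2^{-k}$ and $R_k\ge x_k^{-\tau-\eps}$ valid for large $k$, we obtain
\[
\cE_s(P)\le C+C\sum_k2^{-k}x_k^{-1+(13+s)\eps}R_k^{-s}\le C+C\sum_kx_k^{(s-1)\tau-1+(12+2s)\eps}.
\]
If $(s-1)\tau<1$, this is finite for small $\eps$. Theorem \ref{thm:general} gives $\dimH\cL\ge1+1/\tau$.
\end{proof}

\appendix
\section{Appendix}

We have used the following classical results.
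\begin{itemize}
\item[(A1)] \emph{Frostman's lemma in metric spaces} \cite{How}; see also \cite[Chapter 8]{Mat}. Let $E$ be an analytic subset of a complete separable metric space, with $\dimH E>t$. Then $E$ carries a non-zero finite Borel measure $\mu$ such that $\mu(B(x,r))\le r^t$ for all balls.
\item[(A2)] \emph{Mass distribution and energy methods.} Let $\mu$ be a non-zero finite Borel measure on a separable metric space $E$. If $\mu(U)\le(\diam U)^t$ for all Borel sets $U$, or if $\iint\dist^{-t}\dd\mu\,\dd\mu<\infty$, then $\dimH E\ge t$.
\item[(A3)] \emph{Measurable selection} \cite[Theorems 18.1 and 21.10]{Kec}. The projection of a Borel subset of a product of two standard Borel spaces is universally measurable, and the subset has a universally measurable section over its projection.
\item[(A4)] \emph{Minimax theorem} \cite{Fan}. Let $X$ be a compact convex subset of a Hausdorff topological vector space and $Y$ a convex set. If $f:X\times Y\to\mathbb R$ is affine in each variable and continuous in the first, then $\min_X\sup_Yf=\sup_Y\min_Xf$.
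\end{itemize}

\end{document}
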